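\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sp}{Sp}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\P{{\mathbf P}}
\def\R{{\mathscr R}}
\def\Dist{{\mathscr D}}
\def\zp{{\Z_p}}
\def\qp{{\Q_p}}
\def\zpe{{\Z_p^\times}}
\def\qpe{{\Q_p^\times}}
\def\Iw{{\mathrm{Iw}}}
\def\LA{{\mathrm{LA}}}
\def\ub{{\overline u}}
\def\Bb{{\overline B}}
\def\eb{{\overline e}}
\def\gl{{\mathfrak{gl}_2}}
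\def\matrice#1#2#3#4{{\big(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\big)}}

\begin{document}

\title[The $p$-adic Langlands correspondence in trianguline families]
{A direct construction of the $p$-adic Langlands correspondence for trianguline families of $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $\qp$-affinoid algebra. Gaisin and Rodrigues Jacinto attach to a regular trianguline $(\varphi,\Gamma)$-module of rank $2$ over the Robba ring $\R_A$ a $\GL_2(\qp)$-equivariant sheaf on $\P^1(\qp)$ and a locally analytic representation. We give a short proof of their theorem. The sheaf is obtained by exponentiating the action of $\gl$ on one annulus and propagating it by Frobenius. The representation is cut out by one vector. We also classify the possible sheaves, which shows that the uniqueness assertion needs a proviso in one split case.
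\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $p$-adic Langlands correspondence in families}

This article gives a simpler proof of the main theorem of \cite{GRJ}. We begin with its context. Let $G=\GL_2(\qp)$ and $\P^1=\P^1(\qp)$. A $(\varphi,\Gamma)$-module defines a sheaf on $\zp$, equivariant for the affine maps of $\zp$ into itself. In the \'etale case of rank $2$, Colmez \cite{Col10} extends it to a $G$-equivariant sheaf on $\P^1$. The representation of $G$ given by the $p$-adic Langlands correspondence \cite{Col10,CDP} is a quotient of the global sections. In \cite{Col16} he treats modules over the Robba ring of a finite extension of $\qp$ that need not be \'etale. Gaisin and Rodrigues Jacinto \cite{GRJ} carry the trianguline case over to an affinoid base.

Let $A$ be a $\qp$-affinoid algebra, not necessarily reduced, and let
\begin{equation}\label{eq:tri}
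0\to \R_A(\delta_1)\to\Delta\to\R_A(\delta_2)\to0
\end{equation}
be an extension of $(\varphi,\Gamma)$-modules, where $\delta_1,\delta_2\colon\qpe\to A^\times$ are locally analytic characters. Put $\chi(x)=x|x|$ and $\omega=\delta_1\delta_2\chi^{-1}$. One calls $\Delta$ \emph{regular} if there is no point of $\Sp A$ at which $\delta_1\delta_2^{-1}$ equals $\chi x^i$ or $x^{-i}$ with $i\geq0$. Let $B_A(\delta_1,\delta_2)=\Ind_{\Bb}^G(\delta_1\chi^{-1}\otimes\delta_2)$ be the locally analytic principal series induced from the lower Borel subgroup. The result is the following, cf.\ \cite[Theorems 1.2 and 7.2]{GRJ}.\footnote{References to \cite{GRJ} are to the arXiv version of March 2017.}

\begin{theo}\label{main}
Suppose that $\Delta$ is regular.
\begin{enumerate}
\item There is a unique extension of $\Delta$ to a $G$-equivariant sheaf $\Delta\boxtimes_\omega\P^1$ of $\qp$-analytic type, with central character $\omega$, in which $\R_A(\delta_1)$ extends to an equivariant subsheaf.
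\item It is the only extension of $\Delta$ of $\qp$-analytic type with central character $\omega$, unless there is a point of $\Sp A$ at which \eqref{eq:tri} splits and $\delta_1\delta_2^{-1}=x^i$ with $i\geq1$.
\item There is a locally analytic representation $\Pi(\Delta)$ of $G$ in $A$-modules, with central character $\omega$, and a strict exact sequence
\[0\to\Pi(\Delta)^*\otimes\omega\to\Delta\boxtimes_\omega\P^1\to\Pi(\Delta)\to0.\]
The representation $\Pi(\Delta)$ is an extension of $B_A(\delta_2,\delta_1)$ by $B_A(\delta_1,\delta_2)$, non-split if \eqref{eq:tri} is non-split.
\end{enumerate}
\end{theo}

\begin{rema}
Theorem 1.2 of \cite{GRJ} asserts uniqueness without qualification. The argument given there concerns extensions of the sheaf of $\R_A(\delta_2)$ by that of $\R_A(\delta_1)$, and these are covered by (1). The unqualified assertion is false for $\R_A(x)\oplus\R_A$, cf.\ Example \ref{counter}, so the exception in (2) cannot be dropped.
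\end{rema}

\subsection{The construction of the correspondence}

The proofs in \cite{Col16} and \cite{GRJ}, the only ones we know of, build the sheaf as an extension of two sheaves of rank one. This requires a comparison between the cohomology of two semi-groups. In \cite{GRJ} the comparison rests on a finiteness theorem, a case by case computation of Lie algebra cohomology at each point, base change spectral sequences and an induction on the nilradical. One then returns to $G$ through a relative Shapiro lemma and extends an involution of $\Delta^{\psi=0}$. We use none of these steps, and we do not use the case where $A$ is a field. Our proof has two parts.

\emph{The sheaf.} The Lie algebra $\gl$ acts on $\Delta$ by explicit differential operators. Their exponentials need not converge on $\Delta$. On one fixed closed annulus, however, they converge and define an action of a small congruence subgroup. Frobenius splits the sections over an annulus $k$ steps closer to the boundary into $p^k$ copies of the sections over the fixed annulus, one for each ball $i+p^k\zp$. On such a ball a homography is an affine map composed with an element congruent to $1$ modulo $p^k$, and for large $k$ we know how both act. This gives the action by the finite formula \eqref{eq:formula}, with no regularity hypothesis.

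\emph{The representation.} The basis vector of $\R_A(\delta_2)$ is a Dirac mass at $0\in\P^1$. Modulo $\R_A^+(\delta_1)$, its germ at $0$ has a unique lift that is an eigenvector of the diagonal torus. Finding this lift amounts to dividing the coefficients of a power series by units, and this is where we exclude $\chi x^i$. The lift spreads to a $\Bb$-eigenvector on $\P^1$. Together with $\R_A^+(\delta_1)$ it generates $\Pi(\Delta)^*\otimes\omega$.

Several ingredients come from earlier work. The formula for the action of $\gl$ is Dospinescu's \cite{Dos}. Lemma \ref{lie} is in substance \cite[\S3.2.1]{Col16}, where the possible non-uniqueness of this action is also observed; see \cite{Ding}, and \cite{Wu} for families. Colmez \cite{Mira,Col10} makes homographies act on \'etale modules by approximating them by affine maps on small balls and passing to a limit, a method generalised in \cite{SVZ}. The relation between annuli and radii of analyticity is studied in \cite{CD}. The pairing of \S\ref{sec:dual}, the link with principal series, and the plan of finding $\Pi(\Delta)$ by splitting the middle of a four-step filtration are also Colmez's \cite{Col10,Col16}. In particular, Proposition \ref{eigen} replaces the vanishing of a cohomology class in \cite[Remarque 5.26]{Col16}. As far as we know, the integration theorem (Theorem \ref{integ}) and the arguments with germs in \S\ref{sec:corr} are new.

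\medskip
\textbf{Structure of the paper.} In \S\ref{sec:prelim} we list the standard facts that we use. In \S\ref{sec:int} we integrate the action of $\gl$. In \S\ref{sec:sheaf} we prove parts (1) and (2) of Theorem \ref{main} and construct an invariant pairing. Part (3) is proved in \S\ref{sec:corr}.

\subsection{Notations}

The prime $p$ is arbitrary. We write $\R=\R_A$, $\delta=\delta_1\delta_2^{-1}\chi^{-1}$, and $\kappa(\eta)=\eta'(1)$ for the weight of a character $\eta$. The strong continuous $A$-linear dual of $V$ is $V^*$, and $V\otimes\omega$ is the twist by $\omega\circ\det$. The group $G$ acts on $\P^1$ by $x\mapsto\frac{ax+b}{cx+d}$. Its centre is $Z=\qpe$, and $\Bb$ is the stabiliser of $0$. We put
\begin{gather*}
[a]=\matrice a001,\quad u(b)=\matrice 1b01,\quad \ub(c)=\matrice 10c1,\quad
\beta_{i,k}=\matrice{p^k}i01,\quad w=\matrice0110,\quad \varpi=\matrice01p0,\\
P^+=\matrice{\zp-\{0\}}{\zp}01,\quad P_0=\matrice{\zpe}{\zp}01,\quad
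\Iw=\matrice{\zpe}{\zp}{p\zp}{\zpe},\quad K_n=1+p^n\mathrm M_2(\zp).
\end{gather*}
Thus $\P^1=\zp\sqcup\varpi\zp$.

Let $G^+$ be the semi-group of those $g\in G$ with $g\zp\subseteq\zp$. Its group of units is $Z\,\Iw$. Each $g\in G^+$ is uniquely a product $\zeta\beta\ub(c)$ with $\zeta\in Z$, $\beta\in P^+$, $c\in p\zp$, and $c$ is the quotient of the two lower entries of $g$. Put $\ell(g)=v_p(\det\beta)$. Since $g$ multiplies distances in $\zp$ by $p^{-\ell(g)}$, the function $\ell$ is additive. Looking at the lower row of a product, we see that for $g\in G^+$ and $\beta\in P^+$,
\begin{equation}\label{eq:zoom}
g\beta=\zeta\beta'\ub(c)\qquad\text{with }\zeta\in Z,\ \beta'\in P^+,\ c\in p^{\ell(\beta)+1}\zp.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional analysis}

Let $K$ be a compact $p$-adic Lie group and $\Dist(K,A)=\LA(K,A)^*$ its distribution algebra. It contains $\mathrm{Lie}(K)$, whose elements are limits of difference quotients of Dirac masses. We use the following facts.
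\begin{itemize}
\item[(F1)] If $X$ is a Fr\'echet space, a separately continuous $A$-bilinear pairing $X\times Y\to A$ induces a continuous map $X\to Y^*$. Indeed, bounded subsets of $Y$ are equicontinuous on $X$ by Banach--Steinhaus \cite[Proposition 6.15]{NFA}.
\item[(F2)] A continuous linear map from a Fr\'echet space to a Hausdorff countable increasing union of Fr\'echet spaces factors continuously through one of them \cite[Corollary 8.9]{NFA}.
\item[(F3)] If $V$ is a Banach space, evaluation on Dirac masses identifies the continuous linear maps $\Dist(K,\qp)\to V$ with the locally analytic functions $K\to V$ \cite[Theorem 2.2]{ST}.
\item[(F4)] If $V$ is a Banach $A$-module, an action $\rho\colon K\to\End_A(V)$ that is locally analytic for the operator norm extends to a continuous action $\mu\mapsto\int_K\rho\,\mu$ of $\Dist(K,A)$. One expands $\rho$ in power series on finitely many charts and integrates term by term.
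\end{itemize}
As in \cite{GRJ}, a \emph{locally analytic representation in $A$-modules} is a barrelled Hausdorff locally convex topological $A$-module on which $G$ acts by continuous $A$-linear maps, with locally analytic orbit maps.

\subsection{The Robba ring and $(\varphi,\Gamma)$-modules}\label{sec:robba}

For an interval $I\subset\,]0,\infty[$ with rational endpoints, $\R^I$ is the ring of Laurent series in $T$ over $A$ converging on $v_p(T)\in I$. It is a Banach algebra if $I$ is compact, $\R^{]0,r]}$ is Fr\'echet, and $\R=\varinjlim_r\R^{]0,r]}$. Restriction maps are injective, Laurent polynomials are dense, and $t=\log(1+T)$ is not a zero divisor. Put $\partial=(1+T)\frac d{dT}$, and let $\res(f)$ be the coefficient of $T^{-1}$ in $f/(1+T)$.

Separating non-negative and negative powers of $T$ gives a topological decomposition $\R=\R^+\oplus\R^-$. The module $\R^+$ is Fr\'echet, and $\R^-$ is the inductive limit of the Banach modules $\R^-\cap\R^{]0,r]}$. We need the usual dictionary, cf.\ \cite[Proposition 2.8]{Che} and \cite[Lemma 2.1.19]{KPX}. Here $[a]f=f((1+T)^a-1)$ for $a\in\zp-\{0\}$.
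\begin{itemize}
\item[(R1)] We have $\R^+=\Dist(\zp,A)$, with $(1+T)^x$ the Dirac mass at $x$. These elements span a dense submodule.
\item[(R2)] The formula $\phi_f(x)=\res((1+T)^{-x}f)$ defines a topological isomorphism $\R/\R^+\cong\LA(\zp,A)$. The function $\phi_{[a]f}$ is $\chi(a)^{-1}\phi_f(x/a)$ on $a\zp$ and $0$ elsewhere.
\item[(R3)] The separately continuous pairing $\res([-1]f\cdot f')$ identifies $\R$ with its continuous dual, and $\R^+$ is its own orthogonal.
\end{itemize}
The resulting bijection $\R^+\to(\R^-)^*$ is a homeomorphism. It is continuous by (F1), and the suprema over the unit balls of the $\R^-\cap\R^{]0,r]}$ are equivalent to the Gauss norms of $\R^+$.

Let $D$ be a free $(\varphi,\Gamma)$-module over $\R$. The semi-group $P^+$ acts on it: $[p]$ by $\varphi$, $[\zpe]$ through $\Gamma$, and $u(b)$ by $(1+T)^b$. For small $r$, $D$ comes from a free module $D^{]0,r]}$, whence modules $D^I$ for $I\subseteq\,]0,r]$. An element $\beta\in P^+$ maps $D^I$ to $D^{I/p^{\ell(\beta)}}$. The ring $\R^{I/p}$ is free over $\varphi(\R^I)$ on the $(1+T)^i$, $0\leq i<p$, and $\varphi$ takes a basis of $D^I$ to a basis of $D^{I/p}$. Hence there are topological decompositions
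\begin{equation}\label{eq:etale}
D^{I/p^k}=\bigoplus_{i=0}^{p^k-1}\beta_{i,k}D^I,\qquad D=\bigoplus_{i=0}^{p^k-1}\beta_{i,k}D,
\end{equation}
in which each $\beta_{i,k}$ is a homeomorphism onto its image.

If $I$ is compact, the action of $P_0$ on $D^I$ is continuous for the operator norm. Indeed $(1+T)^b$, $([a]T)/T$ and the matrix of $[a]$ tend to $1$ as $b\to0$ and $a\to1$. So on $D^I$, for $s$ close enough to $0$,
\begin{equation}\label{eq:exp}
u(s)=\exp(st),\qquad [e^s]=\exp(s\nabla),\qquad \omega(e^s)=\exp(s\kappa(\omega)).
\end{equation}
In a basis, $\nabla=t\partial+N$ for a matrix $N$ over $\R^{]0,r]}$.

\subsection{$\qp$-analytic sheaves}

By \eqref{eq:etale}, $D$ is the module of global sections of a $P^+$-equivariant sheaf on $\zp$, whose sections over $i+p^k\zp$ are $\beta_{i,k}D$. Sections over a compact open set are always regarded as global sections, by extension by zero. Until the end of \S\ref{sec:int}, $\omega\colon\qpe\to A^\times$ is any continuous character, and $Z$ acts on $D$ through $\omega$.

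\begin{defi}
An \emph{extension} of $D$ is a $G$-equivariant sheaf of topological $A$-modules on $\P^1$, with central character $\omega$, together with a $P^+$-equivariant identification of its restriction to $\zp$ with the sheaf of $D$. It is \emph{of $\qp$-analytic type}, or \emph{analytic}, if its sections over each compact open $U$ form an LF-space on which the action of any compact open subgroup $K$ stabilising $U$ extends to a continuous action of $\Dist(K,A)$.\footnote{Continuity means separate continuity, since even the multiplication $\R^+\times\R\to\R$ is not jointly continuous. The action of $\Dist(\Iw,A)$ that we construct is jointly continuous on $D^{]0,s]}$ for all small $s$.}
\end{defi}

\begin{lemm}\label{sheaf}
Isomorphism classes of extensions of $D$ correspond bijectively to actions of $G^+$ on $D$, by continuous $A$-linear maps, that extend the action of $ZP^+$. An extension is analytic if and only if the action of $\Iw$ on $D$ extends to a continuous action of $\Dist(\Iw,A)$.
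\end{lemm}

\begin{proof}
Given an extension, $g\in G^+$ takes sections over $\zp$ to sections over $g\zp\subseteq\zp$. Conversely, suppose that $G^+$ acts. Call \emph{ball} a set $g\zp$ with $g\in G$. For a ball $B$, let $\mathscr F(B)\cong D$ be the module of symbols $g\otimes z$, with $g\zp=B$ and $z\in D$, subject to $gh\otimes z=g\otimes hz$ for $h\in Z\,\Iw$. If $g'\zp\subseteq g\zp$, map $\mathscr F(g'\zp)$ to $\mathscr F(g\zp)$ by $g'\otimes z\mapsto g\otimes(g^{-1}g')z$. These maps are transitive and commute with left translation by $G$. By \eqref{eq:etale}, $\mathscr F(B)=\bigoplus\mathscr F(B_j)$ for every finite partition of $B$ into balls. Two partitions of a compact open set $U$ into balls have a common refinement. So $\mathscr F(U)=\bigoplus\mathscr F(g_j\zp)$ does not depend on the partition $U=\bigsqcup g_j\zp$, and $\mathscr F$ is an extension. The two constructions are mutually inverse.

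Each $\mathscr F(U)$ is a finite sum of copies of $D$, hence an LF-space. If $K$ stabilises $U$, then $K'=K\cap\bigcap_jg_j\Iw g_j^{-1}$ is open in $K$. An action of $\Dist(\Iw,A)$ on $D$ thus gives an action on $\mathscr F(U)$ of $\Dist(K',A)$, and so of $\Dist(K,A)=A[K]\otimes_{A[K']}\Dist(K',A)$.
\end{proof}

\section{Integration of the Lie algebra action}\label{sec:int}

In this section $D$ is a free $(\varphi,\Gamma)$-module of any rank. We assume that there is a polynomial $Q(y)=y^2-(\kappa(\omega)+1)y+q$, with $q\in A$, such that $Q(\nabla)D\subseteq tD$.

\subsection{The action of $\gl$}

Let $a^+=\matrice1000$, $a^-=\matrice0001$, $u^+=\matrice0100$, $u^-=\matrice0010$. An action of $\gl$ on $D$ by continuous $A$-linear operators is \emph{compatible} if
\[
a^+=\nabla,\quad a^-=\kappa(\omega)-\nabla,\quad u^+=t,\quad
\beta\circ\xi=(\beta\xi\beta^{-1})\circ\beta\quad(\beta\in P^+,\ \xi\in\gl).
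\]
An analytic extension gives a compatible action, through $\gl\subset\Dist(\Iw,A)$.

\begin{lemm}\label{lie}
The compatible actions are exactly those given by
\[u^-=t^{-1}(E-Q(\nabla)),\qquad E\in\Hom_{\varphi,\Gamma}(D,tD).\]
In a basis of $D$, each such $u^-$ is a polynomial in $\partial$ whose coefficients are matrices over $\R$.
\end{lemm}

\begin{proof}
The relations not involving $u^-$ hold automatically. The others are
\begin{equation}\label{eq:rel}
u^-\circ[a]=a\,[a]\circ u^-,\qquad u(b)\,u^-\,u(-b)=u^-+b(2\nabla-\kappa(\omega))-b^2t,
\end{equation}
together with their derivatives at $a=1$ and $b=0$, which are the bracket relations. We have $[a]\circ t=at\,[a]$, $\nabla t=t(\nabla+1)$ and $u(b)\nabla u(-b)=\nabla-bt$. Moreover
\[Q(\nabla-bt)=Q(\nabla)-bt(2\nabla-\kappa(\omega))+b^2t^2.\]
So $-t^{-1}Q(\nabla)$ satisfies \eqref{eq:rel}. In a basis, $Q(\nabla)=t^2\partial^2+tN_1\partial+N_0$, and $t$ divides $N_0$ by hypothesis. Hence $t^{-1}Q(\nabla)$ is a differential operator, and in particular continuous.

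The other solutions of \eqref{eq:rel} differ from this one by the continuous $A$-linear maps $\theta$ that commute with all $(1+T)^b$ and satisfy $\theta[a]=a[a]\theta$. By density of Laurent polynomials, the first condition says that $\theta$ is $\R$-linear. The second says that $E=t\theta$ commutes with $\varphi$ and $\Gamma$.
\end{proof}

\subsection{From $\gl$ to $G$}

\begin{theo}\label{integ}
Every compatible action of $\gl$ on $D$ comes from a unique analytic extension of $D$. Thus the analytic extensions are parametrised by $E\in\Hom_{\varphi,\Gamma}(D,tD)$.
\end{theo}

\begin{proof}
By Lemma \ref{sheaf}, this is a statement about actions of $G^+$. Choose $r$ so small that the coefficients of $u^-$ lie in $\R^{]0,r]}$. Then $\gl$ acts on every $D^I$ with $I\subseteq\,]0,r]$, and the compatibility with $P^+$ persists by density. In what follows, $J$ is any of the three intervals $[r/p,r]$, $\{r\}$, $\{r/p\}$.

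\smallskip
\emph{Step 1: one annulus.} The algebra $\gl$ acts on the Banach module $D^J$ by bounded operators. Choose $n\geq2$ so large that, for all three $J$, the elements of $p^n\mathrm M_2(\zp)$ act with norm at most $p^{-2}$ and \eqref{eq:exp} holds for $s\in p^n\zp$. By the Campbell--Hausdorff formula \cite[II, \S8]{Bou}, letting the matrix $\exp\xi$ act by the exponential of the operator $\xi$ defines an action of $K_n$ on $D^J$. By \eqref{eq:exp} it agrees with the given action on $K_n\cap ZP_0$. The group $ZP_0$ normalises $K_n$, and the two actions respect this conjugation, by compatibility. They therefore define an action on $D^J$ of the group
\[H=ZP_0K_n=ZP_0\,\ub(p^n\zp).\]

\emph{Step 2: its Frobenius translates.} Let
\[
S=\{\zeta\beta\ub(c):\ \zeta\in Z,\ \beta\in P^+,\ \ell(\beta)\geq n,\ c\in p^n\zp\}
=\bigsqcup_{k\geq n}\ \bigsqcup_{i=0}^{p^k-1}\beta_{i,k}H.
\]
By \eqref{eq:zoom}, $G^+S\subseteq S$. By \eqref{eq:etale}, the map $\beta\otimes z\mapsto\beta z$ is a $ZP^+$-equivariant isomorphism
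\[A[S]\otimes_{A[H]}D^J\xrightarrow{\ \sim\ }\bigoplus_{k\geq n}D^{J/p^k}.\]
The left side is a $G^+$-module, hence so is the right side. Explicitly, if $z\in D^J$, $\beta\in P^+$, $\ell(\beta)\geq n$ and $g\beta=\zeta\beta'\ub(c)$, then
\begin{equation}\label{eq:formula}
g\cdot(\beta z)=\omega(\zeta)\,\beta'\exp(cu^-)z.
\end{equation}
In particular $g$ maps $D^{J/p^k}$ continuously to $D^{J/p^{k+\ell(g)}}$, compatibly with restriction from $[r/p,r]$ to its endpoints.

\smallskip
\emph{Step 3: glueing.} For $k\geq n$ we have defined $g$ twice on $D^{\{r/p^{k+1}\}}$, from $J=\{r/p\}$ and from $J=\{r\}$. This module is spanned by the $\beta\varphi z$ with $\ell(\beta)=k$ and $z\in D^{\{r\}}$. If $g\beta=\zeta\beta'\ub(c)$, then $g\beta[p]=\zeta\beta'[p]\ub(pc)$. So the two definitions give
\[\omega(\zeta)\beta'\exp(cu^-)\varphi z\qquad\text{and}\qquad\omega(\zeta)\beta'\varphi\exp(pcu^-)z,\]
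which are equal because $u^-\varphi=p\varphi u^-$. Now $D^{]0,r/p^m]}$ is the closed submodule of $\prod_{k\geq m}D^{[r/p^{k+1},r/p^k]}$ of families that agree on the common circles. We obtain continuous maps $g\colon D^{]0,r/p^m]}\to D^{]0,r/p^{m+\ell(g)}]}$ for $m\geq n$. In the limit they give an action of $G^+$ on $D$ extending that of $ZP^+$.

\smallskip
\emph{Step 4: analyticity.} If $\xi\in p^{n+k}\mathrm M_2(\zp)$, then $\beta_{i,k}^{-1}\xi\beta_{i,k}\in p^n\mathrm M_2(\zp)$. By Step 2 and compatibility, the matrix $\exp\xi$ acts on each summand $\beta_{i,k}D^J$ of $D^{J/p^k}$ by the norm convergent exponential of the operator $\xi$. So the action of $\Iw$ on $D^{J/p^k}$ is locally analytic for the operator norm, and its derivative is the given action of $\gl$. By (F4), $\Dist(\Iw,A)$ acts continuously on each $D^{J/p^k}$, compatibly with restriction to the circles. Hence it acts continuously on each $D^{]0,r/p^m]}$, $m\geq n$, and on $D$.

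\smallskip
\emph{Step 5: uniqueness.} Let $\rho,\rho'$ be the actions of $G^+$ given by two analytic extensions with the same $u^-$, and let $z\in D$. By (F2), $\mu\mapsto\rho(\mu)z-\rho'(\mu)z$ maps $\Dist(\ub(p\zp),\qp)$ continuously to some $D^{]0,s]}\subset D^{\{s\}}$. It kills all powers of $u^-$. By (F3), $\rho(\ub(c))z-\rho'(\ub(c))z$ is a locally analytic function of $c$ with values in $D^{\{s\}}$, whose Taylor series at $0$ vanishes. So it vanishes for small $c$. The Fr\'echet space $D^{]0,r]}$ is therefore the union of the closed subspaces
\[V_m=\{z:\ \rho(\ub(c))z=\rho'(\ub(c))z\text{ for all }c\in p^m\zp\},\qquad m\geq1.\]
By Baire's theorem it equals some $V_m$. Since it is dense in $D$, we get $\rho=\rho'$ on $\ub(p^m\zp)$. For $g\in G^+$, \eqref{eq:zoom} now gives $\rho(g)\beta_{i,m}=\rho'(g)\beta_{i,m}$ for all $i$, and $\rho(g)=\rho'(g)$ by \eqref{eq:etale}.
\end{proof}

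\section{The $G$-module $\Delta\boxtimes_\omega\P^1$}\label{sec:sheaf}

\subsection{Existence and uniqueness}

We return to \eqref{eq:tri} and $\omega=\delta_1\delta_2\chi^{-1}$. Let $\eb_j$ be the standard basis of $\R(\delta_j)$, so that $[a]\eb_j=\delta_j(a)\eb_j$. Let $e_1=\eb_1$, and let $e_2\in\Delta$ lift $\eb_2$. Put $\kappa_j=\kappa(\delta_j)$ and $Q(y)=(y-\kappa_1)(y-\kappa_2)$, and note that $\kappa_1+\kappa_2=\kappa(\omega)+1$. Modulo $t$, the operator $\nabla$ is linear and triangular with diagonal $(\kappa_1,\kappa_2)$. Hence $Q(\nabla)\Delta\subseteq t\Delta$.

\begin{defi}
We let $U\mapsto\Delta\boxtimes_\omega U$ be the analytic extension attached by Theorem \ref{integ} to $E=0$, that is, to $u^-=-t^{-1}Q(\nabla)$.
\end{defi}

The operator $u^-$ preserves $\R e_1$. By \eqref{eq:formula} so does $G^+$, which acts on $\R(\delta_1)$ and $\R(\delta_2)$ by the same formula. We get an exact sequence of equivariant sheaves
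\[0\to\R(\delta_1)\boxtimes_\omega U\to\Delta\boxtimes_\omega U\to\R(\delta_2)\boxtimes_\omega U\to0.\]

\begin{lemm}\label{hom}
A morphism $\R(\eta')\to t\R(\eta)$ is multiplication by a series $\sum_{i\geq1}f_it^i\in\R^+$, and $f_i=0$ unless $\eta'=x^i\eta$ at some point of $\Sp A$.
\end{lemm}

\begin{proof}
It is multiplication by $tf$, where $a\eta(a)\,[a]f=\eta'(a)f$ for all $a\in\zp-\{0\}$. By (R2), $\phi_f$ is supported in $p^k\zp$ for all $k$, hence zero. So $f\in\R^+\subset A[[t]]$, and $f_i$ is killed by all the $a^i\eta(a)-\eta'(a)$. These generate the unit ideal unless they vanish at a common point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Existence has just been shown. Consider any analytic extension, with parameter $E\in\Hom_{\varphi,\Gamma}(\Delta,t\Delta)$. We must show that $E=0$.

(1) If $\R(\delta_1)$ extends to an equivariant subsheaf, the closed submodule $\R e_1$ is stable under $\Iw$, hence under $u^-$ and $E$. By Lemma \ref{hom}, $E$ induces $0$ on $\R(\delta_1)$ and on $\R(\delta_2)$. So it comes from a morphism $\R(\delta_2)\to t\R(\delta_1)$. This is zero by Lemma \ref{hom}, as $\delta_1\delta_2^{-1}$ is nowhere $x^{-i}$ with $i\geq1$.

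(2) Suppose first that $A$ is a field and that $E\neq0$. By the argument for (1), $E$ does not preserve $\R e_1$. By Lemma \ref{hom}, $\delta_1=x^i\delta_2$ for some $i\geq1$, and after scaling $E$ we have $Ee_1\equiv t^ie_2$ modulo $\R e_1$. If $1\leq j<i$ and $z=t^{-j}Ee_1$ lies in $\Delta$, then $\nabla z=(\kappa_1-j)z$, so that
\[-j(i-j)z=Q(\nabla)z\in t\Delta.\]
By induction $t^{-i}Ee_1\in\Delta$, and this element splits \eqref{eq:tri}. This is the excluded case.

In general, let $\mathfrak m\subset A$ be a maximal ideal, and suppose that the Laurent coefficients of the matrix of $t^{-1}E$ lie in $\mathfrak m^k$. Applying to them an $A$-linear map $\mathfrak m^k\to A/\mathfrak m$ gives an element of $t^{-1}\Hom_{\varphi,\Gamma}(\Delta/\mathfrak m,t(\Delta/\mathfrak m))$, which is zero by the case of a field. So they lie in $\mathfrak m^{k+1}$. By Krull's intersection theorem, $E=0$.
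\end{proof}

\begin{exa}\label{counter}
Let $\Delta=\R(x^i)\oplus\R$ with $i\geq1$, so that $\delta_1=x^i$ and $\delta_2=1$. This module is regular. The formulas $Ee_1=t^ie_2$, $Ee_2=0$ define a non-zero element of $\Hom_{\varphi,\Gamma}(\Delta,t\Delta)$, hence a second analytic extension with central character $\omega$. The two are not isomorphic even as abstract equivariant sheaves, since $u^+u^-+Q(a^+)$ acts by $0$ on one and by $E$ on the other. This agrees with the extra cohomology class noted in \cite[Remark 5.2]{GRJ} for the opposite ordering of $\delta_1,\delta_2$.
\end{exa}

\subsection{Duality}\label{sec:dual}

Put $M=\Delta\boxtimes_\omega\P^1=\Delta\oplus\varpi\Delta$. For $z,z'$ in $\Delta$, or in some $\Delta^I$, define
\[\{z,z'\}=\res(f),\qquad\text{where }([-1]z)\wedge z'=f\,e_1\wedge e_2.\]

\begin{lemm}\label{pairing}
This extends to a separately continuous pairing $M\times M\to A$ for which sections with disjoint supports are orthogonal and $\{gz,gz'\}=\omega(\det g)\{z,z'\}$ for all $g\in G$.
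\end{lemm}

\begin{proof}
By (R2), $\res([a]f)=\chi(a)^{-1}\res(f)$, and $\res((1+T)^i\varphi^kf)=0$ if $p^k\nmid i$. So the formula holds for $g\in P^+$, and the decompositions \eqref{eq:etale} are orthogonal. By (R3), each continuous $A$-linear operator $\xi$ on $\Delta$ has an adjoint $\xi^*$. Differentiating the formula for $P_0$ gives $t^*=-t$ and $\nabla^*=\kappa(\omega)-\nabla$. The adjoint of the identity $u^-t=-Q(\nabla+1)$ then reads
\[t(u^-)^*=Q(\kappa_1+\kappa_2-\nabla)=Q(\nabla)=-tu^-.\]
So $u^-$ is skew-adjoint on $\Delta$, and by density on $\Delta^J$. Hence $\exp(cu^-)$ preserves the pairing on $\Delta^J$.

Let $g\in G^+$ and $z,z'\in\Delta$. Restrict $z,z'$ to $\Delta^{J/p^k}$ for large $k$, decompose them by \eqref{eq:etale}, and apply \eqref{eq:formula}. The balls $g\beta_{i,k}\zp$ are disjoint and $\det(g\beta)=\zeta^2\det\beta'$, so the formula holds for $g$. Finally, for a partition $\P^1=\bigsqcup g_j\zp$, put
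\[\Big\{\sum g_jz_j,\sum g_jz_j'\Big\}=\sum\omega(\det g_j)\{z_j,z_j'\}\qquad(z_j,z'_j\in\Delta).\]
By what precedes, this is unchanged by refining the partition or changing the $g_j$. It therefore has the required properties.
\end{proof}

\subsection{Principal series}

Let $(j,k)$ be $(1,2)$ or $(2,1)$. Define characters of $\Bb$ by
\[
\lambda_k\matrice a0cd=\delta_k(a)\,\delta_j\chi^{-1}(d),\qquad
\nu_j\matrice a0cd=\delta_j\chi^{-1}(a)\,\delta_k(d).
\]
Their product is $\omega\circ\det$, and on the diagonal torus they are conjugate under $w$. Let $\mathscr B_j$ be the equivariant sheaf whose sections over $U$ are the locally analytic functions $F\colon\{g\in G:g(0)\in U\}\to A$ with $F(gb)=\nu_j(b)^{-1}F(g)$ for $b\in\Bb$. The action is $(hF)(g)=F(h^{-1}g)$. By definition, $\mathscr B_j(\P^1)=B_A(\delta_j,\delta_k)$.

\begin{lemm}\label{ps}
\leavevmode
\begin{enumerate}
\item The section $\eb_k\in\R(\delta_k)\boxtimes_\omega\P^1$ is supported at $0$, and $\Bb$ acts on it through $\lambda_k$.
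\item There is a $G$-equivariant surjection of sheaves $\R(\delta_j)\boxtimes_\omega U\to\mathscr B_j(U)$. On global sections its kernel is $\R^+\eb_j\oplus\varpi\R^+\eb_j$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) For all $m$ we have $\eb_k=\delta_k(p)^{-m}\varphi^m\eb_k$, which gives the support. Since $u^-\eb_k=0$ and $\ub(c)[p^m]=[p^m]\ub(p^mc)$, formula \eqref{eq:formula} shows that $\ub(p\zp)$ fixes $\eb_k$. The group $\Bb$ is generated by $\ub(p\zp)$, $Z$ and the $[a]$ with $a\in\zp-\{0\}$.

(2) As $\R(\delta_1)\boxtimes_\omega\P^1$ is isotropic, Lemma \ref{pairing} gives a pairing of $\R(\delta_k)\boxtimes_\omega\P^1$ with $\R(\delta_j)\boxtimes_\omega\P^1$. Put
\[F_z(g)=\{\eb_k,g^{-1}z\}=\omega(\det g)^{-1}\{g\eb_k,z\}.\]
The map $z\mapsto F_z$ is equivariant. By (1), $F_z(gb)=\nu_j(b)^{-1}F_z(g)$, and $F_z(g)$ depends only on the germ of $z$ at $g(0)$. For $z=f\eb_j$ and $x\in\zp$ we have $F_z(u(x))=\pm\delta_k(-1)\phi_f(x)$. The assertion follows from (R2) over $\zp$, and by equivariance over $\varpi\zp$.
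\end{proof}

\section{Construction of the correspondence}\label{sec:corr}

In this section the only hypothesis used is that $\delta=\delta_1\delta_2^{-1}\chi^{-1}$ is nowhere equal to $x^i$ with $i\geq0$. As a topological $A$-module, $M$ is the direct sum of
\begin{align*}
M_1&=\R^+e_1\oplus\varpi\R^+e_1, & M_2&=\R^-e_1\oplus\varpi\R^-e_1,\\
M_3&=\R^+e_2\oplus\varpi\R^+e_2, & M_4&=\R^-e_2\oplus\varpi\R^-e_2.
\end{align*}
By Lemma \ref{ps}, the partial sums $M_1\oplus\dots\oplus M_i$ form a $G$-stable filtration. Its second and fourth graded pieces are $B_A(\delta_1,\delta_2)$ and $B_A(\delta_2,\delta_1)$.

\subsection{Lifting the Dirac mass}

Let $\mathscr O$ be the module of germs at $0$ of locally analytic $A$-valued functions, with the action $(a\star\phi)(x)=\delta(a)\phi(x/a)$ of the abstract group $\qpe$.

\begin{lemm}\label{germ}
We have $H^0(\qpe,\mathscr O)=H^1(\qpe,\mathscr O)=0$.
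\end{lemm}

\begin{proof}
The augmentation ideal of the commutative ring $A[\qpe]$ kills cohomology. So it suffices to write $\mathscr O$ as a finite direct sum of submodules, on each of which some element of this ideal acts bijectively. Choose $N$ with $|\delta(p)^{-1}p^N|<1$, and write $\mathscr O=\bigoplus_{i<N}Ax^i\oplus x^N\mathscr O$. On $Ax^i$, the operators $\phi\mapsto a\star\phi-\phi$ are the scalars $\delta(a)a^{-i}-1$, which generate the unit ideal by hypothesis. On $x^N\mathscr O$, the operator $\phi\mapsto\phi-p^{-1}\star\phi$ multiplies $x^i$ by $1-\delta(p)^{-1}p^i$. For $i\geq N$ these are units, and they and their inverses are bounded. So this operator is bijective.
\end{proof}

\begin{prop}\label{eigen}
There is a lift $v\in M$ of $\eb_2$ such that $bv\equiv\lambda_2(b)v$ modulo $M_1$ for all $b\in\Bb$.
\end{prop}

\begin{proof}
Divide the sheaf $\Delta\boxtimes_\omega-$ by the kernel of $\R(\delta_1)\boxtimes_\omega-\to\mathscr B_1$. In the quotient, let $\mathscr E$ be the inverse image of the skyscraper sheaf $A\eb_2$ at $0$. We have an exact sequence of $\Bb$-equivariant sheaves
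\[0\to\mathscr B_1\to\mathscr E\to A\eb_2\to0,\]
and $\mathscr E(\P^1)\subset M/M_1$. Let $\star$ denote the action of $\Bb$ twisted by $\lambda_2^{-1}$. We look for a $\star$-invariant global section lifting $\eb_2$.

The map $F\mapsto F(u(x))$ identifies the stalk of $\mathscr B_1$ at $0$ with $\mathscr O$, and $[a]\star$ with $a\star$. By Lemma \ref{germ}, $\eb_2$ lifts to a germ fixed by $[\qpe]$. For large $m$, this germ is represented by a section $v_0$ over $p^m\zp$ whose restriction to $p^{m+1}\zp$ is $[p]\star v_0$. The sections $[p^{-k}]\star v_0$, $k\geq0$, glue to a $[p]$-invariant section $v$ over $\qp$. For each $a$, the section $[a]\star v-v$ is $[p]$-invariant and vanishes near $0$, so it is zero. Thus $v$ is fixed by the diagonal torus.

Outside $0$ we have $\mathscr E=\mathscr B_1$. Define a section $F_0$ over $\P^1-\{0\}$ by $F_0(\ub(c)wb)=\nu_1(b)^{-1}$. It takes values in $A^\times$, and it is $\star$-invariant under $\Bb$ because $\nu_1$ and $\lambda_2$ are conjugate under $w$. On $\qpe$ the function $v/F_0$ is invariant under $[\qpe]$, hence equal to a constant $\alpha\in A$. So $v$ and $\alpha F_0$ glue to a global section, still denoted by $v$. For $b\in\Bb$, the difference $b\star v-v$ is a section of $\mathscr B_1$ that vanishes outside $0$. By continuity it is zero. Any lift of $v$ to $M$ has the required property.
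\end{proof}

\subsection{The representation $\Pi(\Delta)$}

Let $X\subset M$ be the closed $A$-submodule generated by $M_1$ and $Gv$. It is stable under $G$. We define
\[\Pi(\Delta)=M/X.\]

\begin{lemm}\label{lagr}
\leavevmode
\begin{enumerate}
\item There is a continuous $A$-linear map $\iota\colon M_3\to M$, with $\iota(m)-m\in M_1\oplus M_2$, such that $X=M_1\oplus\iota(M_3)$. In particular $X$ is Fr\'echet, and $M=X\oplus M_2\oplus M_4$ topologically.
\item We have $\{X,X\}=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The algebra $\R^+=\Dist(u(\zp),A)$ acts continuously on $M$. Put
\[\iota(fe_2+\varpi f'e_2)=f\cdot v+\varpi(f'\cdot v).\]
When $f,f'$ are combinations of Dirac masses, $\iota(m)$ lies in $X$ and has the same image as $m$ in $\R(\delta_2)\boxtimes_\omega\P^1$. By (R1), this holds for all $m$. So $M=M_1\oplus M_2\oplus\iota(M_3)\oplus M_4$ topologically, and $M_1\oplus\iota(M_3)$ is a closed submodule of $X$. It contains $Gv$ by Proposition \ref{eigen}, since $G=u(\zp)\Bb\sqcup\varpi u(\zp)\Bb$.

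(2) The module $M_1$ is orthogonal on both sides to $M_1\oplus M_2\oplus M_3$, hence to $X$. By Lemma \ref{pairing}, it remains to show that $\{gv,v\}=0$ for all $g\in G$. By Proposition \ref{eigen}, this condition depends only on $\Bb g\Bb$. The function $\phi(x)=\{u(x)v,v\}$ is locally analytic near $0$ by (F3). For $a\in\qpe$ we have
\[\omega(a)\phi(x)=\{u(ax)[a]v,[a]v\}=\delta_2(a)^2\phi(ax),\]
that is, $a\star\phi=\phi$. By Lemma \ref{germ}, $\phi$ vanishes near $0$. This suffices, because $G=\Bb\sqcup\Bb u(x)\Bb$ for any $x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Write $\Pi=\Pi(\Delta)$. It has central character $\omega$, and $\Pi\cong M_2\oplus M_4\cong(\R^-)^4$ by Lemma \ref{lagr}(1). So it is a Hausdorff countable inductive limit of Banach $A$-modules, and in particular a barrelled locally convex $A$-module. For $z\in M$, the continuous map $\Dist(\Iw,\qp)\to\Pi$, $\mu\mapsto\mu z$, factors through one of these Banach modules by (F2). By (F3), the orbit maps of $\Pi$ are locally analytic on $\Iw$, hence on $G$. Thus $\Pi$ is a locally analytic representation.

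By Lemmas \ref{pairing} and \ref{lagr}(2), $z\mapsto\{z,\cdot\}$ is a $G$-equivariant map $X\to\Pi^*\otimes\omega$. It is continuous by (F1). View it as a map
\[M_1\oplus\iota(M_3)\longrightarrow M_4^*\oplus M_2^*.\]
Its component $M_1\to M_2^*$ is zero. Since $M_1\oplus M_2$ is isotropic, its two diagonal components are, up to units of $A$, sums of two copies of the topological isomorphism $\R^+\cong(\R^-)^*$ of \S\ref{sec:robba}. So it is a topological isomorphism, and $0\to X\to M\to\Pi\to0$ is the required sequence.

The image of $M_1\oplus M_2$ in $\Pi$ is $(M_1\oplus M_2)/M_1=B_A(\delta_1,\delta_2)$. The quotient of $\Pi$ by it is $M/(M_1\oplus M_2\oplus M_3)=B_A(\delta_2,\delta_1)$. Suppose that this extension splits. By duality, $X\to X/M_1$ has an equivariant section, so $\eb_2$ has a lift $z+\varpi z'$, with $z,z'\in\Delta$, on which $\Bb$ acts exactly through $\lambda_2$. Since $\ub(p)$ preserves $\Delta$ and $\ub(p)\varpi=\varpi u(1)$, we get $(1+T)z'=z'$, whence $z'=0$. Then $z\in\Delta$ lifts $\eb_2$ and satisfies $[a]z=\delta_2(a)z$ for all $a\in\zp-\{0\}$. So \eqref{eq:tri} splits.
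\end{proof}

\end{document}
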